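\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Des}{\operatorname{Des}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The equivariant cohomology of $\Hom(\Z^2,\GL_n(\C))$]{An elementary computation of the equivariant cohomology ring of $\Hom(\Z^2,\GL_n(\C))$}
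\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gritschacher's presentation of the integral $\GL_n(\C)$-equivariant cohomology ring of $\Hom(\Z^2,\GL_n(\C))$. We filter commuting unitary pairs by the position of their joint eigenvalues, compute the strata with the Thom isomorphism, and compare leading terms. We also prove that the $3n$ generators are minimal in number for $n\geq 2$. For $n=1$ this part of the original statement needs a correction, as two generators suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We will give a new proof of the presentation, due to Gritschacher \cite{G26}, of the integral equivariant cohomology ring of the variety
\[
C_2(\GL_n(\C))=\{(g,h)\in\GL_n(\C)^2\mid gh=hg\}=\Hom(\Z^2,\GL_n(\C))\,,
\]
on which $\GL_n(\C)$ acts by conjugation. Rationally, Baird \cite{Baird} identified this ring with the $S_n$-invariants in $H^\ast(BT\times T^2;\Q)$, where $T\subseteq U(n)$ is a maximal torus. Kishimoto and Takeda \cite{KT} found minimal generators for the non-equivariant rational cohomology. Integrally, the non-equivariant cohomology has torsion at every prime dividing $n!$ \cite{GH}.

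The main difficulty over $\Z$ is to show that the equivariant cohomology embeds into $H^\ast(BT\times T^2;\Z)$ and to find the image. In \cite{G26} the embedding comes from $\Gamma$-spaces and a multiplicative spectral sequence starting from iterated Hochschild homology, which collapses by comparison with the rational case. The image is found by group completion and a Hopf ring computation in connective $K$-theory. Another approach to the integral cohomology of such spaces is the gauge theory of Atiyah and Bott \cite{AB}, combined with the convergence of the Yang--Mills flow \cite{Das,Rade}.

Our proof needs none of this, nor the rational answer. Like \cite{G26}, it begins by passing to $U(n)$ with the theorem of Pettet and Souto \cite{PS}. From there on it uses only the spectral theorem and textbook topology and algebra, and $n$ stays fixed.

\subsection{The main theorem}
Write $\Z[t]=\Z[t_1,\dots,t_n]$ with $|t_i|=2$, and $\Lambda_n=\Z[t]^{S_n}=H^\ast(B\GL_n(\C);\Z)$. Following \cite{G26}, put
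\[
V=(t_j^{i-1})_{1\leq i,j\leq n}\,,\qquad \Delta=\det V\,,\qquad D(s)=\diag\Big(\frac{s}{1+t_is}\Big)_{1\leq i\leq n}\,,
\]
and $M(s)=\adj(V)^\top D(s)\adj(V)$. For $I,J\subseteq\{1,\dots,n\}$ with $|I|=|J|=k\geq1$, the coefficient of $s^l$ in $\det(M(s)_{I,J})/\Delta^{2k-2}$ is denoted by $c^l_{I,J}$. It lies in $\Lambda_n$ by Lemma \ref{lem:relations}. In the algebra
\[
A=\Lambda_n[Z_1,\dots,Z_n]\otimes{\textstyle\bigwedge_\Z}(X_1,\dots,X_n,Y_1,\dots,Y_n)\,,
\]
graded by $|Z_l|=2l$ and $|X_l|=|Y_l|=2l-1$, consider the elements
\[
R_l=\Delta^2Z_l-\sum_{k=1}^l(-1)^{\frac{k(k-1)}2}\sum_{|I|=|J|=k}c^l_{I,J}X_IY_J\qquad(1\leq l\leq n)\,.
\]
Products indexed by a set, such as $X_I$, are taken in increasing order. Let $\mathcal J$ be the ideal of those $r\in A$ with $\Delta^{2N}r\in(R_1,\dots,R_n)$ for some $N\geq0$.

\begin{theorem}\label{thm:main}
For all $n\geq0$, the $\Lambda_n$-algebras $H^\ast_{\GL_n(\C)}(C_2(\GL_n(\C));\Z)$ and $A/\mathcal J$ are isomorphic.

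If $n\neq1$, every set of $\Lambda_n$-algebra generators, homogeneous or not, has at least $3n$ elements. If $n=1$, the minimal number of generators is two.
\end{theorem}

This is \cite[Theorem 1.1]{G26} with one necessary correction. The bound $3n$ is stated there for all $n$. But for $n=1$ we have $\Delta=1$ and $R_1=Z_1-X_1Y_1$, so $A/\mathcal J$ is the exterior algebra over $\Lambda_1$ on $X_1$ and $Y_1$. For $n\geq2$ the bound is true, and we prove it by a different argument (see Remark \ref{rem:gap}).

\subsection{Outline of the paper}
In Section \ref{sec:torsion} we stratify the commuting pairs in $U(n)$ by the number of joint eigenvalues in each of the four cells of $S^1\times S^1$. These strata are due to Adem, G\'omez and Gritschacher \cite[Section 3]{AGG}, who generalised a filtration of Miller \cite{Miller}. We show that the cohomology of each stratum embeds into that of its $T$-fixed points, and that the image consists of symmetrisations (Lemma \ref{lem:strata}). The embedding of the whole ring follows by induction (Corollary \ref{cor:embedding}).

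In Section \ref{sec:generators} we construct the generators of \cite{G26} directly as Chern classes. We order the strata by giving the cells the weights $0,1,1,3$. With this choice the symmetrisations are the leading terms of monomials in the generators, and the same induction proves generation (Proposition \ref{prop:generators}).

In Section \ref{sec:ideal} we find the relations. This step is a shortened form of the argument in \cite[Section 4]{G26}.

In Section \ref{sec:minimality} we prove minimality by reducing modulo a prime divisor of $n$.

\section{A filtration and the absence of torsion}\label{sec:torsion}

\subsection{Preliminaries}
Cohomology has integer coefficients. The theorem is trivial for $n=0$, so let $n\geq1$.

Pettet and Souto \cite{PS} proved that if $G$ is a complex reductive group with maximal compact subgroup $K$, then $\Hom(\Z^r,K)$ is a strong deformation retract of $\Hom(\Z^r,G)$. Put $C=C_2(U(n))$. The map from the Borel fibration of $C$ to that of $C_2(\GL_n(\C))$ is then an equivalence on base and fibre. It therefore suffices to compute $H^\ast_{U(n)}(C)$.

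For a compact Lie group $K$ and a locally compact $K$-space $S$, let $H^q_{K,c}(S)=H^q_c(E\times_KS)$, where $E$ is a compact free $K$-manifold whose connectivity is large compared with $q$. All our spaces are semialgebraic, so this is the usual $H^q_K(S)$ when $S$ is compact. We use the long exact sequence of a closed invariant subspace, the Thom and K\"unneth isomorphisms, and the isomorphism $H^\ast_{K,c}(K\times_LS)\cong H^\ast_{L,c}(S)$.

We write $T$ for the diagonal torus of whichever unitary group is under discussion. For a $U(k)$-space $S$, \emph{restriction} means the map $H^\ast_{U(k),c}(S)\to H^\ast_{T,c}(S^T)$. It commutes with the long exact sequences, and its values are invariant under the Weyl group $S_k$.

Give $\Sigma=S^1\times S^1$ the cell structure with vertex $(1,1)$ and open cells
\[
e^u=(S^1\setminus1)\times1\,,\qquad e^v=1\times(S^1\setminus1)\,,\qquad e^w=(S^1\setminus1)\times(S^1\setminus1)\,,
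\]
dual to the classes $u$, $v$ and $w=uv$ in $H^\ast(\Sigma)$. The joint eigenvalues of a commuting unitary pair are points of $\Sigma$. We have $C^T=T^2=\Sigma^n$, and
\[
B:=H^\ast_T(C^T)=\Z[t]\otimes{\textstyle\bigwedge_\Z}(u_1,\dots,u_n,v_1,\dots,v_n)\,.
\]
Put $w_i=u_iv_i$. The cellular differential of $\Sigma^n$ vanishes. Its open cells correspond to the monomials $u_Iv_J$, and we identify $H^\ast_{T,c}$ of such a cell with $\Z[t]u_Iv_J$.

\subsection{Pairs with spectrum in one cell}
Let $L\subseteq U(k)$ be a block diagonal product of unitary groups, $W$ its Weyl group, and $\mathfrak h_L$ the space of Hermitian matrices of the same block form. For $\alpha\in\N^k$ put $a_W(\alpha)=\sum_{\sigma\in W}\sgn(\sigma)\sigma(t^\alpha)$.

\begin{lemma}\label{lem:thom}
The map $H^\ast_{L,c}(\mathfrak h_L)\to H^\ast_{T,c}(\R^k)\cong\Z[t_1,\dots,t_k]$ given by restricting to diagonal matrices is injective. A basis of its image consists of the $a_W(\alpha)$ with $\alpha$ strictly decreasing within each block.
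\end{lemma}
\begin{proof}
Since $L$ is connected, the source is freely generated over $H^\ast(BL)=\Z[t_1,\dots,t_k]^W$ by a Thom class. This class restricts to the Euler class of $\mathfrak h_L/\R^k$, which is $\pm\prod(t_i-t_j)$, taken over $i<j$ in a common block. Thus the map is an isomorphism onto the $W$-alternating polynomials, and these have the stated basis \cite[I.3]{Mac}.
\end{proof}

For $\xi\in\{u,v,w\}$, let $C^\xi_k\subseteq C_2(U(k))$ consist of the pairs all of whose joint eigenvalues lie in $e^\xi$.

\begin{proposition}\label{prop:cell}
Restriction maps $H^\ast_{U(k),c}(C^\xi_k)$ isomorphically onto
\[
\Big\{\sum_{\sigma\in S_k}\sigma(f\,\xi_1\cdots\xi_k)\ \Big|\ f\in\Z[t_1,\dots,t_k]\Big\}\,.
\]
\end{proposition}
\begin{proof}
We may assume $k\geq1$. The Cayley transform identifies $C^u_k$ and $C^v_k$ equivariantly with $\mathfrak h_{U(k)}$. As $S_k$ acts on $u_1\cdots u_k$ and $v_1\cdots v_k$ by the sign, these two cases follow from Lemma \ref{lem:thom}.

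In the same way, $C^w_k$ is the space $N$ of commuting Hermitian pairs $(P,Q)$, with $N^T=\R^k\times\R^k$. We decompose it according to the spectrum of $P$. Let
\[
\mathfrak c=\{\lambda\in\R^k\mid\lambda_1\leq\dots\leq\lambda_k\}\cong\R\times[0,\infty)^{k-1}\,.
\]
For $J\subseteq\{1,\dots,k-1\}$, let $\mathfrak c_J$ be the open face on which $\lambda_i=\lambda_{i+1}$ exactly when $i\in J$. Its points have a common centraliser $L_J$, with Weyl group $W_J$. The pairs for which the ordered spectrum of $P$ lies in $\mathfrak c_J$ form the subspace
\[
N_J\cong U(k)\times_{L_J}(\mathfrak c_J\times\mathfrak h_{L_J})\,.
\]

Filter both $N$ and its closed subspace $\mathfrak c\times\R^k\subseteq N^T$ by the number $k-|J|$ of distinct eigenvalues of $P$. These finite filtrations by closed subspaces give spectral sequences converging to $H^\ast_{U(k),c}(N)$ and $H^\ast_{T,c}(\mathfrak c\times\R^k)$, and a map from the first to the second. On first pages it is
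\[
E_1=\bigoplus_JH^\ast_{U(k),c}(N_J)\longrightarrow\bigoplus_JH^\ast_{T,c}(\mathfrak c_J\times\R^k)=\bigoplus_J\Z[t_1,\dots,t_k]\,[J]\,,
\]
where $[J]$ is an orientation class. The differential on the right is the cellular coboundary of $\mathfrak c$, namely $f[J]\mapsto\sum_{i\in J}\pm f[J\setminus i]$. By Lemma \ref{lem:thom}, the map identifies $E_1$ with the subcomplex that has the basis
\[
a_{W_J}(\alpha)[J]\,,\qquad \alpha\in\N^k,\quad J\subseteq\Des(\alpha):=\{i\mid\alpha_i>\alpha_{i+1}\}\,.
\]

The lexicographically largest monomial of $a_{W_J}(\alpha)$ is $t^\alpha$, with coefficient $1$. Filter $E_1$ by the largest monomial that occurs. This is a filtration by subcomplexes, finite in each polynomial degree. Taking coefficients of $t^\alpha$ identifies the subquotient at $\alpha$ with the complex spanned by the $[J]$ with $J\subseteq\Des(\alpha)$. That complex is a tensor product of $|\Des(\alpha)|$ copies of $\Z\xrightarrow{\cong}\Z$, so it is acyclic unless $\Des(\alpha)=\emptyset$. Hence $E_2$ has the basis $t^\alpha[\emptyset]$, with $\alpha$ weakly increasing. It is concentrated in the column of the open stratum $N_\emptyset$. So these classes, extended by zero from $N_\emptyset$, form a basis of $H^\ast_{U(k),c}(N)$.

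It remains to restrict them to $N^T$. The set $N_\emptyset^T$ is the disjoint union of the $S_k$-translates of $\mathfrak c_\emptyset\times\R^k$. By invariance, the class $t^\alpha[\emptyset]$ restricts to $\sigma(t^\alpha[\emptyset])$ on the translate by $\sigma$. Extension by zero to $N^T$ is $S_k$-equivariant and sends $[\emptyset]$ to $\pm w_1\cdots w_k$. The basis therefore restricts to the elements
\[
\pm\sum_{\sigma\in S_k}\sigma(t^\alpha)\,w_1\cdots w_k\qquad(\alpha\text{ weakly increasing})\,.
\]
They are linearly independent and span the asserted group.
\end{proof}

\begin{remark}
The complex $E_1$ is the cobar complex of an exterior coalgebra, and the lexicographic filtration is the standard proof of Koszulness, going back to Priddy \cite{Priddy}. It takes the place of the Hochschild homology computation in \cite{G26}. Related computations with Weyl chambers, in equivariant $K$-theory, appear in \cite{AG}.
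\end{remark}

\subsection{The filtration}
A pair $(g,h)\in C$ has \emph{type} $\nu=(a,b,k,m)$ if, counted with multiplicity, it has $a$ joint eigenvalues in $e^u$, $b$ in $e^v$, $k$ in $e^w$ and $m$ at the vertex. Its \emph{weight} is
\[
|\nu|=a+b+3k=\rk(g-1)+\rk(h-1)+\rk\big((g-1)(h-1)\big)\,.
\]
Let $C_\nu$ be the set of pairs of type $\nu$, and $F_d$ the set of pairs of weight at most $d$. The three ranks are lower semicontinuous, so
\[
\emptyset=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{3n}=C
\]
is a filtration by closed subspaces. On $F_d\setminus F_{d-1}$ the ranks have constant sum, so each is locally constant. They determine the type, and hence $F_d\setminus F_{d-1}$ is the topological disjoint union of the $C_\nu$ with $|\nu|=d$.

Correspondingly, give $u_Iv_J$ the weight $|I|+|J|+|I\cap J|$. Let $B^d$ and $B^{>d}$ be the $\Z[t]$-spans of the monomials of weight $d$ and of weight greater than $d$. Since $F_d^T$ is a subcomplex of $\Sigma^n$, we have $H^\ast_T(F_d^T)=B/B^{>d}$. Restriction gives a commutative diagram with exact rows
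\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=1.6em{
&\bigoplus_{|\nu|=d}H^\ast_{U(n),c}(C_\nu)\ar[r]\ar[d]&H^\ast_{U(n)}(F_d)\ar[r]\ar[d]&H^\ast_{U(n)}(F_{d-1})\ar[d]\\
0\ar[r]&B^d\ar[r]&B/B^{>d}\ar[r]&B/B^{>d-1}\,.
}}
\end{equation}

For a type $\nu$, let $S_m\subseteq S_n$ permute the last $m$ indices, and put
\[
\varepsilon_\nu=u_1\cdots u_a\,v_{a+1}\cdots v_{a+b}\,w_{a+b+1}\cdots w_{a+b+k}\,.
\]
Define a $\Lambda_n$-linear map
\[
\tr_\nu\colon\Z[t]^{S_m}\to B^{|\nu|}\,,\qquad\tr_\nu(f)=\sum_{\sigma\in S_n/S_m}\sigma(f\varepsilon_\nu)\,.
\]

\begin{lemma}\label{lem:strata}
Restriction maps $H^\ast_{U(n),c}(C_\nu)$ isomorphically onto the image of $\tr_\nu$.
\end{lemma}
\begin{proof}
Let $L=U(a)\times U(b)\times U(k)\times U(m)$, and embed $S=C^u_a\times C^v_b\times C^w_k$ in $C_\nu$ by block sum with the identity on $\C^m$. The map $U(n)\times_LS\to C_\nu$ is bijective by the spectral theorem. It is closed, because $U(n)$ is compact and $S$ is closed in $C_\nu$. Hence $H^\ast_{U(n),c}(C_\nu)\cong H^\ast_{L,c}(S)$.

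The groups in Proposition \ref{prop:cell} are free of finite rank in each degree, as is $H^\ast(BU(m))$. By the K\"unneth theorem, restriction to the cell $S^T$ is therefore injective, and its image consists of the sums
\[
\sum_{\sigma\in S_a\times S_b\times S_k}\sigma(f\varepsilon_\nu)\,,\qquad f\in\Z[t]^{S_m}\,.
\]
The set $C_\nu^T$ is the disjoint union of the translates of $S^T$, indexed by the cosets of $S_a\times S_b\times S_k\times S_m$ in $S_n$. The only $S_n$-invariant class on $C_\nu^T$ whose component on $S^T$ is the displayed sum is $\tr_\nu(f)$.
\end{proof}

\begin{corollary}\label{cor:embedding}
For every $d$, restriction $H^\ast_{U(n)}(F_d)\to B/B^{>d}$ is injective. In particular, $H^\ast_{U(n)}(C)$ embeds into $B$ and is torsion free.
\end{corollary}
\begin{proof}
The left vertical map in \eqref{eq:ladder} is injective by Lemma \ref{lem:strata}, since different types involve different monomials $u_Iv_J$. The right one is injective by induction on $d$. Hence so is the middle one.
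\end{proof}

\section{Identification of the generators}\label{sec:generators}

From now on we regard $H=H^\ast_{U(n)}(C)$ as a $\Lambda_n$-subalgebra of $B$. Define $x_l,y_l,z_l\in B$ for $l\geq1$ by
\[
x_l=\sum_{i=1}^nt_i^{l-1}u_i\,,\qquad y_l=\sum_{i=1}^nt_i^{l-1}v_i\,,\qquad z(s)=1+\sum_{l\geq1}z_ls^l=\prod_{i=1}^n\Big(1+\frac{s\,w_i}{1+t_is}\Big)\,.
\]
These are the elements found in \cite[Section 3]{G26}. Note that
\begin{equation}\label{eq:z}
z_l=(-1)^{l-1}\sum_{i=1}^nt_i^{l-1}w_i+(\text{terms containing at least two of the }w_i)\,.
\end{equation}
Let $H'\subseteq B$ be the $\Lambda_n$-subalgebra generated by the $x_l,y_l,z_l$ with $l\leq n$.

The next lemma obtains these classes from vector bundles. The bundles are built by functional calculus, in the same way as the Bott projection of a pair of unitaries in \cite{Loring}.

\begin{lemma}\label{lem:chern}
We have $H'\subseteq H$, and $x_l,y_l,z_l\in H'$ for all $l\geq1$.
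\end{lemma}
\begin{proof}
Let $\theta$ generate $H^1(S^1)$, and let $\zeta\in H^2(\Sigma\times S^1)$ be one of $u\theta$, $v\theta$, $w$. Choose a line bundle $\mathcal L$ with $c_1(\mathcal L)=\zeta$, and present it as the image of a continuous family of projections $p\colon\Sigma\times S^1\to\operatorname{End}(\C^N)$. For $(g,h)\in C$ and $\tau\in S^1$ put
\[
\tilde p(g,h,\tau)=\sum_{\lambda\in\Sigma}\pi_\lambda\otimes p(\lambda,\tau)\ \in\ \operatorname{End}(\C^n\otimes\C^N)\,,
\]
where $\pi_\lambda$ is the orthogonal projection onto the joint $\lambda$-eigenspace of $(g,h)$. This is a projection of rank $n$, equivariant in $(g,h)$. It is continuous in $(g,h,\tau)$, as one sees by approximating the entries of $p$ uniformly by Laurent polynomials. Its image is thus a $U(n)$-equivariant vector bundle of rank $n$ on $C\times S^1$.

Over $\Sigma^n\times S^1$ this bundle is a sum of $n$ line bundles. The $i$-th is the pullback of $\mathcal L$ from the $i$-th factor, twisted by the $i$-th coordinate character of $T$. So the equivariant Chern polynomial, which has coefficients in $H\oplus H\theta$, equals $\prod_i(1+(t_i+\zeta_i)s)$. Here $\zeta_i$ is $u_i\theta$, $v_i\theta$ or $w_i$. Dividing by the unit $e(s)=\prod_i(1+t_is)$ of $\Lambda_n[[s]]$ gives, in the three cases,
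\[
1+\sum_{l\geq1}(-1)^{l-1}x_l\theta\,s^l\,,\qquad1+\sum_{l\geq1}(-1)^{l-1}y_l\theta\,s^l\,,\qquad z(s)\,.
\]
Hence all $x_l,y_l,z_l$ lie in $H$. The product of each series with $e(s)$ is a polynomial of degree at most $n$. For $l>n$, the vanishing of its coefficient of $s^l$ expresses $x_l$, $y_l$ or $z_l$ as a $\Lambda_n$-linear combination of its $n$ predecessors.
\end{proof}

\begin{lemma}\label{lem:leading}
If $|\nu|=d$, then every element of the image of $\tr_\nu$ is congruent modulo $B^{>d}$ to an element of $H'$.
\end{lemma}
\begin{proof}
The identity $\prod_{i>n-m}(1+t_is)=e(s)/\prod_{i\leq n-m}(1+t_is)$ shows that $\Z[t]^{S_m}=\Lambda_n[t_1,\dots,t_{n-m}]$. By $\Lambda_n$-linearity it is enough to treat $\tr_\nu(t^\alpha)$ for $\alpha\in\N^{n-m}$. We claim that
\[
\prod_{i=1}^ax_{\alpha_i+1}\prod_{i=a+1}^{a+b}y_{\alpha_i+1}\prod_{i=a+b+1}^{a+b+k}(-1)^{\alpha_i}z_{\alpha_i+1}\equiv\tr_\nu(t^\alpha)\pmod{B^{>d}}\,.
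\]

The elements $u_i,v_i,w_i$ have weights $1,1,3$. The weight of a non-zero product of monomials is at least the sum of the weights, with equality exactly when no index occurs in two factors. So modulo $B^{>d}$ we may replace each $z_l$ by the first sum in \eqref{eq:z}. Expanding the product then amounts to choosing one index for each of its $n-m$ factors, and only injective choices contribute. These choices correspond to the cosets $\sigma\in S_n/S_m$, and the term of $\sigma$ is $\sigma(t^\alpha\varepsilon_\nu)$.
\end{proof}

\begin{proposition}\label{prop:generators}
We have $H=H'$.
\end{proposition}
\begin{proof}
We show by induction on $d$ that $H'\to H^\ast_{U(n)}(F_d)$ is surjective, starting from $d=-1$. Let $c\in H^\ast_{U(n)}(F_d)$. After subtracting an element of $H'$, we may assume that $c$ vanishes on $F_{d-1}$. By \eqref{eq:ladder} and Lemma \ref{lem:strata}, the image of $c$ in $B/B^{>d}$ is then a sum of elements $\tr_\nu(f)$ with $|\nu|=d$. By Lemma \ref{lem:leading}, some $c'\in H'$ has the same image. Corollary \ref{cor:embedding} gives $c=c'|_{F_d}$. The case $d=3n$ is the proposition.
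\end{proof}

\begin{remark}
A stable analogue of the leading term computation for the $z_l$ is noted in the introduction of \cite{G24}, where the rank filtration of $BU$ is matched with the length of monomials in the Chern classes.
\end{remark}

\section{Identification of the relations}\label{sec:ideal}

Let $\rho\colon A\to B$ be the $\Lambda_n$-algebra map sending $X_l,Y_l,Z_l$ to $x_l,y_l,z_l$. By Proposition \ref{prop:generators} its image is $H$. With $\mathbf u,\mathbf v,\mathbf x,\mathbf y$ denoting column vectors of length $n$, we have $\mathbf x=V\mathbf u$ and $\mathbf y=V\mathbf v$. We may compute in $B\otimes_{\Z[t]}\Q(t_1,\dots,t_n)$, which contains $B$ and over which $V$ is invertible.

\begin{lemma}\label{lem:relations}
For $|I|=|J|=k\geq1$ we have $\det(M(s)_{I,J})/\Delta^{2k-2}\in s^k\Lambda_n[[s]]$. Moreover, $\rho(R_l)=0$ for $1\leq l\leq n$.
\end{lemma}
\begin{proof}
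The matrix $G=V\diag(1+t_is)V^\top$ has entries in $\Lambda_n[s]$ and determinant $\Delta^2e(s)$, and $M(s)=s\Delta^2G^{-1}$. Jacobi's formula $\det((G^{-1})_{I,J})=\pm\det(G_{J^c,I^c})/\det G$ gives
\[
\det(M(s)_{I,J})/\Delta^{2k-2}=\pm s^k\det(G_{J^c,I^c})/e(s)\,,
\]
which proves the first claim.

Put $K=\Delta^{-2}M(s)$, so that $\mathbf u^\top D(s)\mathbf v=\mathbf x^\top K\mathbf y$. Each side is a sum of $n$ commuting elements of square zero, namely the $sw_i/(1+t_is)$ and the $x_i(K\mathbf y)_i$. Taking exponentials yields
\[
z(s)=\prod_{i=1}^n\big(1+x_i(K\mathbf y)_i\big)=1+\sum_{k=1}^n(-1)^{\frac{k(k-1)}2}\sum_{|I|=|J|=k}\det(K_{I,J})\,x_Iy_J\,.
\]
Multiply by $\Delta^2$ and compare coefficients of $s^l$. By the first claim only $k\leq l$ contributes, and the result is $\rho(R_l)=0$.
\end{proof}

\begin{lemma}\label{lem:kernel}
We have $\ker\rho=\mathcal J$.
\end{lemma}
\begin{proof}
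Since $\Delta$ is not a zero divisor in $B$, Lemma \ref{lem:relations} gives $\mathcal J\subseteq\ker\rho$. Conversely, let $r\in\ker\rho$. For large $N$, the relations $R_l$ eliminate all the $Z_l$ from $\Delta^{2N}r$. That is, $\Delta^{2N}r$ is congruent modulo $(R_1,\dots,R_n)$ to a $\Lambda_n$-linear combination $r'$ of the $X_IY_J$. Then $\rho(r')=0$. As $V$ is invertible over $\Q(t_1,\dots,t_n)$, the $x_Iy_J$ are linearly independent over that field. So $r'=0$ and $r\in\mathcal J$.
\end{proof}

Thus $H\cong A/\mathcal J$, which is the first assertion of Theorem \ref{thm:main}.

\section{The minimal number of generators}\label{sec:minimality}

For $n=1$, the algebra $A/\mathcal J$ is exterior on two generators over $\Lambda_1$, and it needs two generators. It remains to prove the following.

\begin{proposition}\label{prop:minimal}
For $n\geq2$, any set generating $A/\mathcal J$ as a $\Lambda_n$-algebra has at least $3n$ elements.
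\end{proposition}
\begin{proof}
Choose a prime $p$ dividing $n$. Let $\mathfrak m\subseteq\Lambda_n$ be generated by $p$ and the elements of positive degree. Let $\mathfrak a\subseteq A$ be generated by $\mathfrak m$ and all products of two of the $X_l,Y_l,Z_l$. Then $A/\mathfrak a=\F_p\oplus\F_p^{3n}$, where the second summand has square zero. Any $N$ elements of this algebra generate a subalgebra of dimension at most $N+1$. So it suffices to prove $\ker\rho\subseteq\mathfrak a$.

Write $r\in\ker\rho$ as
\[
r=f_0+\sum_lf_lX_l+\sum_lg_lY_l+\sum_lh_lZ_l+\sum_{i,j}q_{ij}X_iY_j+r'\,,
\]
with coefficients in $\Lambda_n$, where $r'$ is a $\Lambda_n$-linear combination of the remaining monomials. Then $r'\in\mathfrak a$, and each term of $\rho(r')$ contains at least two of the $u_i$ or at least two of the $v_i$. The coefficients of $1$, $u_i$ and $v_i$ in $\rho(r)=0$ show that $f_0$ and all $f_l,g_l$ vanish, because $\det V\neq0$. We must show that $h_l\in\mathfrak m$ for all $l$.

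Consider the following polynomials over $\Lambda_n$:
\[
h(\xi)=\sum_lh_l(-\xi)^{l-1}\,,\qquad q(\xi,\eta)=\sum_{i,j}q_{ij}\xi^{i-1}\eta^{j-1}\,,\qquad\chi(\xi)=\prod_i(\xi-t_i)\,.
\]
By \eqref{eq:z}, the coefficients of $u_1v_j$ in $\rho(r)=0$ give
\[
q(t_1,t_j)=0\quad(j>1)\,,\qquad h(t_1)+q(t_1,t_1)=0\,.
\]
Since $q$ has degree less than $n$ in $\eta$, the first equations force
\[
q(t_1,\eta)=\varphi(t_1)\prod_{j>1}(\eta-t_j)\,,
\]
where $\varphi\in\Lambda_n[\xi]$ is the coefficient of $\eta^{n-1}$ in $q$. The last equation now says that $h+\varphi\chi'$ vanishes at $t_1$. By symmetry it vanishes at every $t_i$, so it is divisible in $\Lambda_n[\xi]$ by the monic polynomial $\chi$. Modulo $\mathfrak m$ we have $\chi\equiv\xi^n$ and $\chi'\equiv n\xi^{n-1}\equiv0$. Hence $\xi^n$ divides $h$ modulo $\mathfrak m$. As $\deg h<n$, all $h_l$ lie in $\mathfrak m$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

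\begin{remark}\label{rem:gap}
The argument in \cite[Section 5]{G26} relies on the assertion that the divided power algebra over $\Z$, truncated above $\gamma_n$, needs $n$ generators. This fails for $n\geq6$, since $\gamma_6=\gamma_1\gamma_5+\gamma_2\gamma_4-\gamma_3^2$. Proposition \ref{prop:minimal} shows that the conclusion drawn there is nevertheless correct for all $n\geq2$.
\end{remark}

\end{document}
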